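\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Til}{\mathsf{Til}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Tiling Euclidean Flows with a Single Convex Tile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many shapes are needed to tile the orbits of all free actions of $\R^d$. Rudolph used $2^d$ boxes, and Kra, Quas and \c Sahin used $d+1$. We prove that for every $d\geq 2$ congruent copies of one convex polytope suffice. In the plane it is the right triangle with legs $1$ and $2$. The tiling is defined on every orbit of an arbitrary free Borel action, and the acting group may be the full Euclidean group. We also show that a free ergodic $\R^d$-action is isomorphic to a system of tilings by one convex polytope if and only if its entropy is finite. As an application we obtain an isotropic, mixing random tessellation with congruent convex cells as a factor of the Poisson process.
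\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Let $d\geq2$ and let $G$ be a closed group of isometries of $\R^d$ which contains all translations. The main examples are $G=\R^d$ and the full Euclidean group. Suppose that $G$ acts freely and in a Borel way on a standard Borel space $X$. A \emph{factor tiling} is a Borel map $\Phi$ from $X$ to the tilings of $\R^d$ such that
$$\Phi(gx)\ =\ g\,\Phi(x)\qquad\text{for all } g\in G,\ x\in X.$$
For $G=\R^d$ this is a way of cutting all orbits into tiles without choosing an origin on any of them.
\medskip

We are interested in finite sets of tiles which work for \emph{all} free actions. The difficulty is one of rigidity. Tiles that fit together exactly tend to pass information on their position over arbitrary distances, and a factor of a mixing action cannot carry such information. On the line this rules out a single tile, and Rudolph \cite{Ru76} showed that two intervals of incommensurable lengths are enough for measure preserving flows. In $\R^d$ he used $2^d$ boxes \cite{Ru88} and asked whether this number can be lowered. We determine the least number of tiles when they are counted up to congruence. Let
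$$\Delta\ :=\ \operatorname{conv}\{(0,0),(2,0),(0,1)\},\qquad P\ :=\ \Delta\times[0,1]^{d-2}.$$

\begin{theorem}\label{main1}
Let $d\geq2$ and $\varepsilon>0$. Every free Borel action of $G$ has a factor tiling in which all tiles are congruent to $\varepsilon P$.
\end{theorem}

No set of orbits has to be discarded. The statement is false for $d=1$, and in every dimension it is false for translates of a single tile (Proposition \ref{translates}).
\medskip

All tiles have the same volume, so the flexibility cannot come from exchanging a long tile for a short one, as it does on the line. It comes from rotations. With copies of $P$ we can join a cubic lattice to a reflected one along an interface of bounded thickness and arbitrary shape. After crossing many such interfaces the lattice can be close to any prescribed position.
\medskip

A factor may lose information. Our second result describes exactly when the loss can be avoided. For a convex polytope $Q$ write $\Til(Q)$ for the space of tilings of $\R^d$ by congruent copies of $Q$, with $\R^d$ acting by translation.

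\begin{theorem}\label{main2}
Let $d\geq2$. For a free ergodic probability preserving action of $\R^d$ with entropy $h$ the following are equivalent.
\begin{itemize}
\item[i)] $h<\infty$.
\item[ii)] For some convex polytope $Q$ the action is isomorphic to $\Til(Q)$ equipped with an invariant probability measure.
\end{itemize}
In this case one can take $Q=\varepsilon P$ for any $\varepsilon>0$ with $4\varepsilon^d h<\log 2$.
\end{theorem}

Applying Theorem \ref{main1} to the full Euclidean group we get

\begin{theorem}\label{main3}
For $d\geq2$ the Poisson process on $\R^d$ has an isometry equivariant factor tiling by congruent copies of $P$. This random tessellation is invariant under all isometries and mixing of all orders under translations. The centred point process of its centroids has an absolutely continuous spectral measure.
\end{theorem}

The closest earlier result is due to Kra, Quas and \c Sahin \cite{KQS}. They proved that translates of $d+1$ boxes tile almost every orbit of any free measure preserving $\R^d$-action, and that two rectangles are not enough in the plane. They conjectured that $d$ boxes are never enough. That conjecture concerns translates of boxes, and our results do not bear on it. For $\Z^d$-actions two boxes suffice in every dimension, see \cite{Sah}. Representations of $\R^d$-actions by tiling systems go back to \cite{Ru89}. In the Borel setting Slutsky proved the two interval theorem for $d=1$ \cite{Sl19}. For $d\geq2$ he obtained Rudolph's tilings on a set of full measure for all invariant probability measures \cite{Sl17}. We know of no earlier result in which a single shape serves for all actions.
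\medskip

Several of our ingredients are borrowed. The plan of moving finished patches by summable amounts is Rudolph's. The markers are those of Boykin and Jackson \cite{BJ}, and the nested sets are a variant of the toasts in \cite{GJKS,MU,Sl24}. The triangle $\Delta$ is the tile of the pinwheel tiling of Conway and Radin \cite{Rad}, and a triangular prism occurring in a dense set of orientations appears in \cite{CR}. These are substitution tilings, whereas ours are not. Our interface rests on a classical dissection proof of Pythagoras' theorem, and crystallographers know the two lattices involved as a $\Sigma5$ coincidence pair. The entropy comparison in section \ref{s:iso} follows the orbit change method of Rudolph and Weiss \cite{RW}.

\subsection{Outline}
Section \ref{s:setup} fixes notation and provides the markers. Section \ref{s:interface} contains the geometric input: we build the interface and show that chains of interfaces reach a dense set of lattices. Theorem \ref{main1} is proved in section \ref{s:construction} and Theorem \ref{main2} in section \ref{s:iso}. Section \ref{s:poisson} deals with the Poisson process.

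\section{Set-up}\label{s:setup}

\subsection{The setting}
We write an isometry as $g(y)=O_gy+\bar g$, with \emph{orientation} $O_g\in\Orth(d)$ and \emph{position} $\bar g=g(0)$. The translation by $u$ is $\tau_u$, the closed ball is $B(y,r)$, and $\|\cdot\|$ is the operator norm. A subset of a metric space is $\delta$-\emph{dense} if every point is within distance $\delta$ of one of its elements.

A \emph{tiling} is a locally finite family of $d$-dimensional convex polytopes which cover $\R^d$ and have disjoint interiors. We regard it as a locally finite subset of the space of compact sets and use the corresponding topology and Borel structure. Thus two tilings are close if on a large ball their tiles agree up to a small Hausdorff distance. The space $\Til(Q)$ is compact and metrizable.

Dilations normalize $G$. Conjugating the action by a dilation therefore shows that it is enough to prove Theorem \ref{main1} for one value of $\varepsilon$.

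\subsection{Basic tiles}\label{s:basic}
Let $\mathcal B\subset\Orth(d)$ be the group of signed permutation matrices.

\begin{definition}
A \emph{basic tile with label} $O\in\Orth(d)$ is a translate of $O[0,1]^d$ or of $ObP$ with $b\in\mathcal B$. A \emph{brick of size} $\varepsilon$ is a box congruent to $\varepsilon([0,2]\times[0,1]^{d-1})$.
\end{definition}

A brick of size $\varepsilon$ can be cut into two copies of $\varepsilon P$. The unit cube is a union of bricks of size $\frac12$. The triangle $\Delta$ consists of the rectangle $[0,1]\times[0,\frac12]$ and two translates of $\frac12\Delta$. Hence each of the finitely many sets $[0,1]^d$ and $bP$ can be subdivided into copies of $\frac12P$ in such a way that at least half of the volume is filled by bricks cut in two. We fix these subdivisions and transfer them to an arbitrary basic tile by means of its label. If an isometry $g$ acts on labels by $O\mapsto O_gO$, then subdividing commutes with isometries. So it suffices to construct a factor tiling by labelled basic tiles.

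\subsection{Markers}
We use two standard facts. First, let a locally compact Polish group act in a Borel way on $X$ and let $U$ be a compact symmetric neighbourhood of the identity. Then there is a Borel set $D\subset X$ such that the sets $Uz$, $z\in D$, are disjoint and $U^2D=X$; see \cite{Kec} and \cite[Theorem 2.4]{Sl17}. Second, a Borel graph of degree at most $k$ has a proper Borel colouring with $k+1$ colours \cite{KST}.

The next lemma is the argument of Boykin and Jackson. Since there is no global direction on an orbit of $G$, we carry it out in the frame of each marker.

\begin{lemma}\label{markers}
Let $r_n\to\infty$. There are sets $M_n(x)\subset G$, depending in a Borel way on $x\in X$, with $M_n(gx)=gM_n(x)$ and the following properties.
\begin{itemize}
\item[i)] $|\bar c-\bar c'|>10r_n$ for distinct $c,c'\in M_n(x)$.
\item[ii)] For every bounded $K\subset\R^d$ there are infinitely many $n$ such that $K\subset B(\bar c,r_n)$ for some $c\in M_n(x)$.
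\end{itemize}
\end{lemma}

\begin{proof}
Apply the first fact with $U=\{g:|\bar g|\leq r_n/2\}$ to get $D_n\subset X$, and put $D_n(x)=\{g:g^{-1}x\in D_n\}$. The positions of the elements of $D_n(x)$ are $r_n$-dense and more than $r_n$ apart. By the second fact we can colour $D_n$ so that positions of the same colour are more than $12r_n$ apart. The number $m$ of colours depends only on $d$.

Let $L(x)$ be the set of all limits in $\{1,\dots,m\}\times B(0,1)$ of pairs
$$\big(\text{colour of }g,\ g^{-1}(0)/r_n\big),\qquad g\in D_n(x),$$
along subsequences $n\to\infty$. It is nonempty and compact. For $g'\in G$ we have $|(g'g)^{-1}(0)-g^{-1}(0)|=|g'(0)|$, and so $L(g'x)=L(x)$. Thus the lexicographically least element $(i,u)$ of $L(x)$ is an invariant Borel function of $x$. Set
$$M_n(x)\ :=\ \{g\tau_{r_nu}\ :\ g\in D_n(x)\text{ has colour } i\}.$$
Positions have moved by at most $r_n$, which gives i). Moreover $|g(r_nu)|=|r_nu-g^{-1}(0)|$. Along a subsequence this is $o(r_n)$ for suitable $g$ of colour $i$, which gives ii).
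\end{proof}

\subsection{Assumptions}
The following conventions are in force from now on.
\begin{itemize}
\item The dimension is $d\geq2$, except in Proposition \ref{translates}.
\item Congruent copies may be reflected.
\item A free probability preserving action is a free Borel action on a standard Borel space together with an invariant probability measure.
\item The entropy of an $\R^d$-action is the entropy of its restriction to $\Z^d$.
\end{itemize}

\section{Interfaces between lattices}\label{s:interface}

Let $\rho\in\Orth(d)$ be the reflection which acts on the first two coordinates by
$$\frac15\begin{pmatrix}3&4\\4&-3\end{pmatrix}$$
and fixes the others. In the plane it fixes $(2,1)$ and reverses $(-1,2)$. By the \emph{cubes} of a lattice $t+O\Z^d$ we mean the sets $t+O(z+[0,1]^d)$, $z\in\Z^d$. Put $R:=3\sqrt{d+8}$.

\begin{lemma}\label{interface}
To every compact set $A\subset\R^d$ one can assign, in a Borel way, a tiling by basic tiles with labels $I$ and $\rho$ which has the following property. Let $\dist(y,\partial A)>R$. If $y\notin A$, all tiles containing $y$ are cubes of $\Z^d$ with label $I$. If $y\in A$, they are cubes of $\rho\Z^d$ with label $\rho$.
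\end{lemma}

\begin{proof}
Let $\Sigma$ be the square with vertices $(0,0),(2,1),(1,3),(-1,2)$. It is the union of the unit square $[0,1]\times[1,2]$ and the four triangles with vertices
\begin{align*}
&(0,0),(2,1),(0,1); && (2,1),(1,3),(1,1);\\
&(1,3),(-1,2),(1,2); && (-1,2),(0,0),(0,2).
\end{align*}
Each triangle is congruent to $\Delta$, has its legs parallel to the axes, and has a side of $\Sigma$ as its hypotenuse. The translates of $\Sigma\times[0,1]^{d-2}$ by $(\Z(2,1)+\Z(-1,2))\times\Z^{d-2}$ tile $\R^d$. We call them \emph{cells}. They have diameter $\sqrt{d+8}$, and $\rho$ permutes them.

Dissecting every cell as above we get a tiling $\mathcal P$ by basic tiles with label $I$. Its cubes are cubes of $\Z^d$. Each of its prisms shares its slanted facet with a prism in a neighbouring cell, and the two together fill two cubes of $\Z^d$. For example, the first triangle and the translate of the third one by $(1,-2)$ fill $[0,2]\times[0,1]$. The tiling $\rho\mathcal P$ refines the \emph{same} cells and is related in the same way to $\rho\Z^d$.

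Now use $\rho\mathcal P$ in the cells which meet $A$ and $\mathcal P$ in all other cells. Afterwards, whenever both prisms of a pair from $\mathcal P$, or both prisms of a pair from $\rho\mathcal P$, are present, replace them by the two cubes they fill. If $\dist(y,\partial A)>R$, the cells containing $y$ and their neighbours lie all inside $A$ or all outside $A$. So every prism containing $y$ has been replaced, and the claim follows.
\end{proof}

Next we study chains of interfaces. A \emph{letter} is a matrix $b\rho$ with $b\in\mathcal B$. For a word $w=(m_1,\dots,m_\ell)$ in these letters we write $w_0=I$ and $w_j=m_1\cdots m_j$.

\begin{lemma}\label{words}
For every $\delta>0$ there is $\ell\geq2$ such that for each $O\in\Orth(d)$ there is a word $w$ of length exactly $\ell$ with the following properties.
\begin{itemize}
\item[i)] $\|w_\ell-O\|\leq\delta$.
\item[ii)] The group $w_0\Z^d+\dots+w_{\ell-1}\Z^d$ is $\delta$-dense in $\R^d$.
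\item[iii)] The set $\{w_1,\dots,w_{\ell-1}\}$ is $\delta$-dense in $\Orth(d)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the closure of the set of products of an even number of letters. As a closed subsemigroup of a compact group it is a group. It contains $b=(b\rho)\rho$ and $\rho(b\rho)$ for all $b\in\mathcal B$, and hence $(\rho b)^2$. Let $b$ be the change of sign of the second coordinate. Then $\rho b$ acts on the first coordinate plane as multiplication by $(3+4i)/5$. This is not an algebraic integer, so it is not a root of unity. Therefore $H$ contains all rotations of this plane and, by conjugation with $\mathcal B$, those of every coordinate plane. Together with $\mathcal B$ they generate $\Orth(d)$. Thus $H=\Orth(d)$.

By concatenation we can now find an infinite word $v$ whose partial products $v_j$ are dense in $\Orth(d)$. The closure of the group $\sum_jv_j\Z^d$ contains the unit sphere. As $d\geq2$, it is all of $\R^d$. Since $\R^d/\Z^d$ and $\Orth(d)$ are compact, some initial segment of $v$ already ensures ii) and iii), however it is continued.

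Finally, choose finitely many words of even length whose products are $\delta$-dense in $\Orth(d)$. Since $\rho\rho=I$, we can pad them to a common length. Appending a suitable one to the initial segment gives i).
\end{proof}

\section{Construction}\label{s:construction}

In this section we prove Theorem \ref{main1}. Let $\ell_n$ be the length given by Lemma \ref{words} for $\delta=2^{-n}$. Choose $r_1,r_2,\dots$ inductively so that
\begin{equation}\label{radii}
r_n/\ell_n\ \geq\ 4R+2s_n,\qquad\text{where } s_n:=8\sum_{k<n}r_k.
\end{equation}
In particular $s_n\leq r_n/4$ and $r_n\geq8R$. Fix $x\in X$ and write $M_n=M_n(x)$ for the sets of Lemma \ref{markers}. Their elements are the \emph{markers of level $n$}. Markers of different levels are regarded as distinct.

We surround every marker by a chain of interfaces and then choose a lattice between any two consecutive interfaces. The lattices are chosen in two rounds, first all orientations and then all origins. The order matters: a small correction of the orientation of a large patch would move its tiles a long way, while a small translation does not.

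\subsection{Nested sets}
For $c\in M_n$ and $1\leq j\leq\ell_n$ define a compact set $A_{c,j}$ as follows. Start with the ball $B(\bar c,(2-j/\ell_n)r_n)$. Then, for $k=n-1,\dots,1$ in this order, add all balls $B(\bar c',4r_k)$, $c'\in M_k$, which meet the set obtained so far. The result lies within distance $s_n$ of the initial ball, so that
\begin{equation}\label{size}
B(\bar c,r_n)\ \subset\ A_{c,j}\ \subset\ B(\bar c,\tfrac94r_n).
\end{equation}
Let $\mathcal A$ be the family of all these sets. We call $A_c:=A_{c,\ell_n}$ the \emph{core} of $c$.

\begin{lemma}\label{nested}
Two different members of $\mathcal A$ either have distance at least $4R$, or one of them contains the $4R$-neighbourhood of the other. If a member of level $n$ meets a set $A_{c',j'}$ of level $k<n$, then it contains $B(\bar c',4r_k)$.
\end{lemma}

\begin{proof}
For two sets with the same marker use \eqref{radii}. For different markers of the same level use \eqref{size} and Lemma \ref{markers} i). Now let $A$ have level $n$ and let $c'\in M_k$ with $k<n$. If $B(\bar c',4r_k)$ was added in the construction of $A$, then by \eqref{size} the set $A$ contains the $4R$-neighbourhood of each $A_{c',j'}$. Otherwise this ball is disjoint from the set obtained after step $k$, because the balls of level $k$ are disjoint from each other. The remaining steps enlarge the set by at most $s_k$. Hence
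$$\dist(A,A_{c',j'})\ \geq\ 4r_k-s_k-\tfrac94r_k\ \geq\ 4R.\qedhere$$
\end{proof}

Each member of $\mathcal A$ contains only finitely many others. By Lemma \ref{markers} ii) every bounded set lies in cores of arbitrarily high level. So each $A\in\mathcal A$ has a \emph{parent} $A^+$, the smallest member which strictly contains it. By Lemma \ref{nested} the parent of $A_{c,j}$ is $A_{c,j-1}$ for $j\geq2$.

Let $p(c)$ be the marker whose core is the smallest core strictly containing $A_{c,1}$. Its level is larger than that of $c$. For a marker $p$ the set $F(p):=\{c:p(c)=p\}$ is finite. If $c\in F(p)$, then the parent of $A_{c,1}$ is either $A_p$, or a set $A_{c',j}\neq A_{c'}$ where $c'\in F(p)$ has higher level than $c$. Thus, if we run through $F(p)$ by decreasing level, we always treat a parent before its children. The order among markers of equal level will play no role.

\subsection{Orientations}

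\begin{proposition}\label{orientations}
There are matrices $O(A)\in\Orth(d)$, $A\in\mathcal A$, and for each $c\in M_n$ a word $w^c$ of length $\ell_n$ satisfying ii) and iii) of Lemma \ref{words} with $\delta=2^{-n}$, such that
\begin{equation}\label{chain}
O(A_{c,j})\ =\ O(A_{c,1}^+)\,w^c_j\qquad\text{for }1\leq j\leq\ell_n.
\end{equation}
Replacing $x$ by $gx$ multiplies all these matrices on the left by $O_g$.
\end{proposition}

\begin{proof}
Fix a marker $p$ and run through $c\in F(p)$ by decreasing level. We define the word $w^c$ and matrices $W(A_{c,j})$, the orientations relative to $A_p$. Put $V=I$ if $A_{c,1}^+=A_p$, and $V=W(A_{c,1}^+)$ otherwise. If $c$ has level $n$, let $w^c$ be the first word in a fixed enumeration which satisfies Lemma \ref{words} for $\delta=2^{-n}$ and $O=V^{-1}O_p^{-1}O_c$. Set $W(A_{c,j})=Vw^c_j$. Then
$$k_c\ :=\ O_p\,W(A_c)\,O_c^{-1}\qquad\text{satisfies}\qquad\|k_c-I\|\leq2^{-n}.$$
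The levels of $c,p(c),p^2(c),\dots$ increase strictly. Hence the limit
$$K_c\ :=\ \lim_{m\to\infty}k_{p^m(c)}\cdots k_{p(c)}k_c$$
exists in $\Orth(d)$, and $K_c=K_{p(c)}k_c$. For $c\in F(p)$ define
$$O(A_{c,j})\ :=\ K_p\,O_p\,W(A_{c,j}).$$
For the core this gives $O(A_c)=K_pk_cO_c=K_cO_c$. The same identity for the marker $p$ reads $O(A_p)=K_pO_p$. So in both cases $O(A_{c,1}^+)=K_pO_pV$, and \eqref{chain} follows.

When $x$ is replaced by $gx$, the matrices $O_p^{-1}O_c$ do not change, and neither do the words. The matrices $k_c$ and $K_c$ are conjugated by $O_g$. This proves the last claim.
\end{proof}

\subsection{Origins}

\begin{proposition}\label{origins}
There are points $t(A)\in\R^d$, $A\in\mathcal A$, such that
$$t(A)\ \in\ t(A^+)+O(A^+)\Z^d.$$
Replacing $x$ by $gx$ replaces each of them by its image under $g$.
\end{proposition}

\begin{proof}
Again fix $p$ and run through $c\in F(p)$ by decreasing level. We define provisional origins $u(A_{c,j})$. Put $u_0=\bar p$ if $A_{c,1}^+=A_p$, and $u_0=u(A_{c,1}^+)$ otherwise. If $c$ has level $n$, set
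$$u(A_{c,j})\ :=\ u_0+O(A_{c,1}^+)\sum_{i=1}^jw^c_{i-1}z_i.$$
Here $(z_1,\dots,z_{\ell_n})$ is the first tuple of vectors in $\Z^d$, in a fixed enumeration, for which $e_c:=u(A_c)-\bar c$ has length at most $2^{-n}$. It exists by Lemma \ref{words} ii). The series $E_c:=\sum_{m\geq0}e_{p^m(c)}$ converges. For $c\in F(p)$ define
$$t(A_{c,j})\ :=\ u(A_{c,j})+E_p.$$
Then $t(A_c)=\bar c+E_c$ for every marker $c$. In particular $t(A_p)=\bar p+E_p$, so that $t(A_{c,1}^+)=u_0+E_p$ in both cases. By \eqref{chain} we obtain $t(A_{c,j})-t(A_{c,j}^+)=O(A_{c,j}^+)z_j$. The tuples do not change when $x$ is replaced by $gx$, which proves the last claim.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $\Lambda(A):=t(A)+O(A)\Z^d$. By \eqref{chain} we have $O(A)=O(A^+)b\rho$ for a unique $b\in\mathcal B$. By Proposition \ref{origins} the isometry
$$\psi(y)\ :=\ t(A)+O(A^+)b\,y$$
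maps $\Z^d$ to $\Lambda(A^+)$ and $\rho\Z^d$ to $\Lambda(A)$. Let $\mathcal T_A$ be the image under $\psi$ of the tiling which Lemma \ref{interface} assigns to $\psi^{-1}(A)$. We give its tiles the labels $O(A^+)$ and $O(A)$ in place of $I$ and $\rho$. They are basic tiles for these labels.

By Lemma \ref{nested} the boundaries of the members of $\mathcal A$ are at least $4R$ apart. Consider the open sets
\begin{align*}
V_A&:=\{y:\dist(y,\partial A)<2R\},\\
U_A&:=\{y: A\text{ is the smallest member containing }y,\ \dist(y,\partial A')>R\ \ \forall A'\in\mathcal A\}.
\end{align*}
They cover $\R^d$. On $V_A$ we use the tiling $\mathcal T_A$. On $U_A$ we use the cubes of $\Lambda(A)$ with label $O(A)$. The sets $V_A$ are pairwise disjoint, and so are the sets $U_A$. If $y\in V_A\cap U_{A'}$, then Lemma \ref{nested} shows that $A'=A$ if $y\in A$, and $A'=A^+$ if $y\notin A$. By Lemma \ref{interface} both prescriptions then give the same labelled tiles containing $y$.

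We have thus attached to each point $y$ a family of tiles containing it. For a given tile, the set of its points to which it is attached is relatively open and closed. As tiles are connected, a tile is attached to all of its points or to none. Hence the attached tiles form a tiling of $\R^d$ by labelled basic tiles.

Every step was equivariant, and consisted of countably many Borel choices and limits. Subdividing as in section \ref{s:basic} gives a factor tiling by copies of $\frac12P$.
\end{proof}

We record one more property for later use.

\begin{lemma}\label{lines}
In the tiling by basic tiles just constructed, the labels of the cubes which meet a given line are dense in $\Orth(d)$.
\end{lemma}

\begin{proof}
For infinitely many $n$ the line meets the core of some $c\in M_n$. For $1\leq j<\ell_n$ it then passes from $A_{c,j+1}$ to the complement of $A_{c,j}$. So it contains a point of $A_{c,j}$ at distance $2R$ from $\partial A_{c,j}$. This point lies in $U_{A_{c,j}}$ and thus in a cube with label $O(A_{c,j})$. By \eqref{chain} and Lemma \ref{words} iii) these labels are $2^{-n}$-dense.
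\end{proof}

\section{Isomorphism}\label{s:iso}

We now turn to Theorem \ref{main2}. The two implications are independent.

\subsection{Storing the action in the bricks}
A brick can be cut in more than one way, so it can store one bit. To use this we need the relative form of Krieger's generator theorem, see \cite{KW} and \cite{Sew}.

\begin{theorem}[Relative generator theorem]\label{krieger}
Let $S$ be an ergodic invertible measure preserving transformation of a non-atomic standard probability space, and let $\mathcal Y$ be an invariant sub-$\sigma$-algebra. If the relative entropy satisfies $h(S\,|\,\mathcal Y)<\log2$, then there is a partition $\alpha$ into two sets such that $\mathcal Y\vee\bigvee_{k\in\Z}S^k\alpha$ is the full $\sigma$-algebra modulo null sets.
\end{theorem}

The slanted facet of $P$ is its unique facet of largest volume. Call two tiles of a tiling in $\Til(\varepsilon P)$ \emph{partners} if they share this facet and their union is a brick. A tile has at most one partner. The \emph{skeleton} of the tiling is obtained by merging all pairs of partners. Cutting the bricks of a skeleton into partners again, in any way, gives a tiling with the same skeleton.

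\begin{proof}[Proof of Theorem \ref{main2}, i) $\Rightarrow$ ii)]
Let $\mu$ be the invariant measure on $X$ and let $4\varepsilon^dh<\log2$. Take the factor tiling by copies of $\varepsilon P$ from section \ref{s:construction}, and let $\pi(x)$ be its skeleton.

\medskip
(i) \emph{No skeleton has a period.} If $\pi(x)$ were invariant under $\tau_u$ with $u\neq0$, the line $\R u$ would meet only finitely many tiles up to translation. But each cube is subdivided into bricks parallel to it, so this contradicts Lemma \ref{lines}. Hence $\pi$ maps into the invariant Borel set $Y$ of tilings by bricks of size $\varepsilon$ and copies of $\varepsilon P$ that have no period. It is injective on each orbit.

\medskip
(ii) \emph{Passing to a single transformation.} Let $Z(y)\subset\R^d$ be the set of centres of the bricks of $y\in Y$. Put $C_Y=\{y:0\in Z(y)\}$ and $C=\pi^{-1}(C_Y)$. Bricks have volume $2\varepsilon^d$ and fill at least half of every basic tile. So the intensity of $Z(\pi x)$ is $\iota\geq1/(4\varepsilon^d)$. Let $\nu$ be the Palm probability measure on $C$, defined by
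\begin{equation}\label{palm}
\int_X\sum_{t\in Z(\pi x)}f(\tau_{-t}x,t)\ \mu(dx)\ =\ \iota\int_{\R^d}\int_Cf(z,t)\ \nu(dz)\,dt
\end{equation}
for measurable $f\geq0$. It is invariant and ergodic for the orbit equivalence relation on $C$. Since the classes are infinite, it has no atoms.

The orbit equivalence relation of an $\R^d$-action, restricted to a uniformly discrete cross section, is hyperfinite and hence generated by one Borel automorphism \cite{JKL}. Take such an automorphism $S_Y$ of $C_Y$. By (i) it lifts to an automorphism $S$ of $C$ with $\pi S=S_Y\pi$ which generates the orbit equivalence relation on $C$. Thus $S$ preserves $\nu$ and is ergodic. Let $\mathcal Y$ be the $\sigma$-algebra generated by $\pi$.

\medskip
(iii) \emph{We claim that $h(S\,|\,\mathcal Y)\leq h/\iota$.} Let $(\nu_y)$ be the disintegration of $\nu$ over $\pi$. It satisfies $S_*\nu_y=\nu_{S_Yy}$ almost everywhere. So $\mu_y:=(\tau_t)_*\nu_{\tau_{-t}y}$ does not depend on the choice of $t\in Z(y)$, and by \eqref{palm} it is the disintegration of $\mu$.

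Let $\alpha$ be a finite partition of $C$, viewed as a function, and put
$$\phi(y)\ :=\ H_{\nu_y}\Big(\alpha\,\Big|\,\bigvee_{k\geq1}S^{-k}\alpha\Big),\qquad\text{so that}\quad\int\phi\circ\pi\,d\nu=h(S,\alpha\,|\,\mathcal Y).$$
For an integer $L$ let $\beta_L(x)$ be the list of the values $\alpha(\tau_{-t}x)$ for $t\in Z(\pi x)\cap[0,L)^d$, in the lexicographic order of $t$. It takes finitely many values. Given $\pi(x)=y$, expand its entropy by the chain rule, revealing the points in the order opposite to that given by $S_Y$. Each value is then conditioned on a part of its $S$-future. Hence
$$H_{\mu_y}(\beta_L)\ \geq\sum_{t\in Z(y)\cap[0,L)^d}\phi(\tau_{-t}y).$$
On the other hand, $\beta_L(x)$ is determined by $\pi(x)$ and the values $\beta_1(\tau_{-z}x)$ for $z\in\Z^d\cap[0,L)^d$. Integrating and using \eqref{palm} we get
$$\iota L^d\,h(S,\alpha\,|\,\mathcal Y)\ \leq\ H_\mu\Big(\bigvee_{z\in\Z^d\cap[0,L)^d}\beta_1\circ\tau_{-z}\Big)\ \leq\ (h+o(1))L^d.$$
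This proves the claim.

\medskip
(iv) \emph{Coding.} As $h/\iota<\log2$, Theorem \ref{krieger} provides a relative generator $\alpha:C\to\{0,1\}$. For each translation class of bricks choose, in a Borel way, two different cuts into partners, numbered $0$ and $1$. Let $\Psi(x)\in\Til(\varepsilon P)$ be obtained from $\pi(x)$ by applying cut number $\alpha(\tau_{-t}x)$ to the brick with centre $t$. The map $\Psi$ is Borel and equivariant.

From $\Psi(x)$ we recover its skeleton $\pi(x)$, hence the order in which $S$ visits the bricks, and the number of each cut. So for any $t\in Z(\pi x)$ we know $\pi(z)$ and $(\alpha(S^kz))_{k\in\Z}$, where $z=\tau_{-t}x$. Outside an invariant null set these data determine $z$, and thus $x$. Therefore $\Psi$ is an isomorphism onto $(\Til(\varepsilon P),\Psi_*\mu)$.
\end{proof}

\subsection{Finiteness of the entropy}
Tiles may slide along each other, so $\Til(Q)$ can contain a continuum of local patterns. We show that this freedom is confined to the boundary of a patch.

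\begin{lemma}\label{finite}
A bounded set $\Omega$ has only finitely many tilings by congruent copies of a convex polytope $Q$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ can be tiled. Choose an extreme point $v$ of its convex hull. In any tiling, $v$ is a vertex of each tile containing it. The tangent cone of $\Omega$ at $v$ is the union of the tangent cones of these tiles, and its convex hull is pointed. Choose an extreme ray of this hull. It lies in at least one of the cones, and it is an edge of each cone containing it. Pass to the tangent cone along this ray and project orthogonally along it. This gives a finite union of cones in one dimension less, again with pointed convex hull, and we repeat.

The choices depend on $\Omega$ only. They produce an orthonormal frame at $v$ which, in every tiling of $\Omega$, is the frame of a complete flag of faces of some tile. As $Q$ has finitely many flags, there are finitely many possibilities for that tile. Remove it and use induction on the number of tiles, which is fixed by the volume.
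\end{proof}

We use the following bound from \cite{PR}. For $s\geq n$ polynomials of degree at most $D$ on $\R^n$, the sets on which all of them have prescribed signs have at most $(CsD/n)^n$ connected components in total, with $C$ absolute.

\begin{proof}[Proof of Theorem \ref{main2}, ii) $\Rightarrow$ i)]
By the variational principle it is enough to show that the action of $\Z^d$ on $\Til(Q)$ has finite topological entropy. Constants $C$ below depend only on $Q$. Fix $0<\delta<1$ and a large integer $L$. We count the patches of tiles meeting $[0,L]^d$ up to perturbations of size $C\delta$.

Write such a patch as $g_1Q,\dots,g_NQ$. Each unit cube of $\Z^d$ contains a bounded number of the positions $\bar g_i$. So up to relabelling there are at most $C^{L^d}$ ways to prescribe the unit cubes containing $\bar g_1,\dots,\bar g_N$. Fix one of them. Let $\mathcal S\subset\R^n$, $n=(d^2+d)N$, be the set of all tuples of isometries with positions in these cubes such that the tiles have disjoint interiors and cover $[0,L]^d$. Here $n$ is comparable to $L^d$.

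The defining conditions split into at most $CL^d$ conditions, each involving a bounded number of tiles. By quantifier elimination, $\mathcal S$ is described by the signs of at most $Cn$ polynomials of degree at most $C$. Hence its intersection with any flat obtained by fixing some coordinates has at most $C^n$ components. By Lemma \ref{finite}, the isometries whose prescribed cubes lie within distance $C$ of $\partial[0,L]^d$ determine the others up to finitely many choices. So $\mathcal S$ has dimension $k\leq CL^{d-1}$.

Take a grid of mesh $\delta$ in $\R^n$, translated generically so that its flats of codimension larger than $k$ miss $\mathcal S$. If a closed grid cell meets $\mathcal S$, consider a face of least dimension which meets $\mathcal S$. Its relative boundary misses $\mathcal S$. So its relative interior contains a whole component of the intersection of $\mathcal S$ with the flat spanned by the face. A face of codimension $j$ belongs to $2^j$ cells. Each coordinate ranges over an interval of bounded length, so at most $\binom nj(C/\delta)^j$ flats of codimension $j$ meet $\mathcal S$. The number of cells meeting $\mathcal S$ is therefore at most
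$$C^n\sum_{j\leq k}\binom nj\Big(\frac{2C}\delta\Big)^j\ \leq\ (2C)^n\Big(\frac{2C}\delta\Big)^{k}.$$
Altogether the number of patches up to precision $C\delta$ is at most $\exp\big(CL^d+CL^{d-1}\log(2/\delta)\big)$. Its exponential growth rate in $L^d$ is bounded independently of $\delta$. Thus the topological entropy is finite.
\end{proof}

\section{Factors of the Poisson process}\label{s:poisson}

We recall two classical properties of the translation action on a homogeneous Poisson process. It is mixing of all orders, and every centred square integrable function has an absolutely continuous spectral measure. Both properties pass to factors.

\begin{proof}[Proof of Theorem \ref{main3}]
The full Euclidean group acts in a Borel way on locally finite subsets of $\R^d$ and preserves the law of the Poisson process. Almost surely all distances between points of the process are different and the points span $\R^d$ affinely. So the stabilizer is almost surely trivial. Apply Theorem \ref{main1} to the free part of the action. The tiling inherits invariance and mixing. The number of its centroids in a bounded set is bounded, so their linear statistics are square integrable, and the claim on the spectral measure follows.
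\end{proof}

We finish with the standard Fourier argument which shows that rotations cannot be dispensed with.

\begin{proposition}\label{translates}
Let $d\geq1$ and let $Q\subset\R^d$ be a convex polytope. The Poisson process has no translation equivariant factor tiling by translates of $Q$.
\end{proposition}

\begin{proof}
Suppose that $\{Q+t:t\in\Xi\}$ is such a tiling. For $f\in C_c(\R^d)$ put $F=\sum_{t\in\Xi}f(t)$. The tiling property gives $\int_QF\circ\tau_u\,du=\int f$. Hence the spectral measure of $F-\mathbb EF$ is concentrated on the zeros of the Fourier transform of $1_Q$. This is a Lebesgue null set, because the transform is analytic and not identically zero. The spectral measure is also absolutely continuous, so it vanishes and $F$ is almost surely constant. As $f$ was arbitrary, $\Xi$ is deterministic. This is impossible for a nonempty locally finite set whose law is translation invariant.
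\end{proof}

\begin{remark}
On the line congruent intervals are translates of each other. So Proposition \ref{translates} also shows that the assumption $d\geq2$ in Theorems \ref{main1} and \ref{main3} is necessary.
\end{remark}

\end{document}
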